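\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\U}{\mathscr{U}}
\usepackage[mathscr]{eucal}

\title{On disjointly trivial quasi-linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of two results of Castillo, Cuellar, Ferenczi and Moreno on K\"othe function spaces: i) disjointly trivial quasi-linear maps are locally trivial, and the local and global versions of both notions agree when the target is complemented in its bidual; ii) every centralizer on a non-atomic superreflexive K\"othe space is bounded on a copy of $\ell_2$. The first proof is a gliding hump which discards one vector at each step. The second uses no interpolation and needs only a lower $q$-estimate.
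\end{abstract}

\maketitle

\section{Introduction}

The study of quasi-linear maps through their restrictions to disjoint sequences was begun by Castillo, Ferenczi and Gonz\'alez \cite{cfg} and continued by Castillo, Cuellar, Ferenczi and Moreno \cite{main}. The principal structural result of the latter paper, \cite[Proposition 3.2]{main}, says that disjoint sequences detect every failure of local triviality on a K\"othe space. Our main purpose is to give a simpler proof of it (Theorem \ref{main}).

The only earlier argument we know is that of \cite{main}, which also appears in the arXiv version of \cite{ccfm}. It splits the base space into two parts on each of which the map is nontrivial. This takes an infinite sequence of bisections of the measure, a dichotomy on the growth of the triviality constants, a regrouping of the pieces, and a separate discussion of infinite measures. It also passes from local triviality to triviality along the way. None of this is needed. If the map is far from linear on the span of $u_1,\dots,u_m$, it stays far from linear when any one $u_j$ is discarded, and $j$ can be chosen so that the construction continues in the room left free by $u_j$. Only the null sets of the measure play a role, and neither space has to be locally convex. The nuclear perturbation lemma which \cite{main} takes from \cite{ccfm} is replaced by an explicit formula.

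A second result, \cite[Proposition 2.3]{main}, excludes singular centralizers on non-atomic superreflexive K\"othe spaces. It extends the work of Su\'arez \cite{suarez} and Cabello S\'anchez \cite{cabello} on $L_p$, and its proof relies on Kalton's representation of centralizers as differentials of interpolation scales \cite{kalton}. Section \ref{sec:sing}, which is independent of Section \ref{sec:triv}, derives it directly from the definition of a centralizer. The examples in \cite{main} and its results on super singularity are not revisited here.

\section{Background}

Scalars are real or complex, $(\Sigma,\mu)$ is a $\sigma$-finite measure space, and all sets are measurable. A \emph{K\"othe space} is a quasi-normed space $X\subset L_0(\mu)$ which contains $1_A$ when $\mu(A)<\infty$, and in which $|f|\le |g|$, $g\in X$ imply $f\in X$ and $\|f\|\le\|g\|$. Functions are \emph{disjoint} if their supports are, and $[u_i]$ is the linear span of the $u_i$. The target $Y$ is any quasi-normed space. We fix $\Delta\ge1$ such that $\|u+v\|\le\Delta(\|u\|+\|v\|)$ in both $X$ and $Y$.

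\subsection{Quasi-linear maps and centralizers}

A homogeneous map $\Omega:X\to Y$ is \emph{quasi-linear} if, for some constant $Q$,
\[
\|\Omega(x+y)-\Omega x-\Omega y\|\le Q(\|x\|+\|y\|)\qquad(x,y\in X).
\]
By induction there are constants $c_n=c_n(\Delta,Q)$ such that
\begin{equation}\label{nterms}
\Big\|\Omega\Big(\sum_{i=1}^n x_i\Big)-\sum_{i=1}^n\Omega x_i\Big\|\le c_n\sum_{i=1}^n\|x_i\|.
\end{equation}
A homogeneous map $\Omega:X\to L_0$ is a \emph{centralizer} if there is a constant $C$ such that, for $a\in L_\infty$ and $x\in X$, the function $\Omega(ax)-a\Omega x$ lies in $X$ and
\begin{equation}\label{cent}
\|\Omega(ax)-a\Omega x\|\le C\|a\|_\infty\|x\|.
\end{equation}

\subsection{Trivial, locally trivial and singular maps}

Given $\Omega$ and a subspace $E\subset X$, let $d(E)\in[0,\infty]$ be the infimum of the constants $C$ for which some linear map $L$, not necessarily continuous, satisfies
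\[
\|\Omega x-Lx\|\le C\|x\|\qquad(x\in E).
\]
Here $L$ goes from $E$ to $Y$, or to $L_0$ in the case of a centralizer. Clearly $d(E)\le d(F)$ when $E\subset F$. Since $\Omega$ is homogeneous, $d$ vanishes on one-dimensional subspaces.

The map $\Omega$ is \emph{trivial on $E$} if $d(E)<\infty$, and \emph{trivial} if $d(X)<\infty$. It is \emph{locally trivial} if $d$ is bounded on the finite-dimensional subspaces. It is \emph{singular} if $d(E)=\infty$ for every closed infinite-dimensional $E$.

\section{Disjoint local triviality}\label{sec:triv}

\begin{defn}[\cite{main}]
The map $\Omega$ is \emph{disjointly trivial} if $d([u_n])<\infty$ for every disjoint sequence $(u_n)$. It is \emph{locally disjointly trivial} if $d$ is bounded on the spans of finite disjoint families.
\end{defn}

Using closed spans in the first definition only strengthens the condition, so the next theorem covers that reading too.

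\begin{theorem}\label{main}
For a quasi-linear map $\Omega:X\to Y$ on a K\"othe space, consider the conditions:
\begin{itemize}
\item[(i)] $\Omega$ is trivial;
\item[(ii)] $\Omega$ is disjointly trivial;
\item[(iii)] $\Omega$ is locally disjointly trivial;
\item[(iv)] $\Omega$ is locally trivial.
\end{itemize}
One always has $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Leftrightarrow\mathrm{(iv)}$. The four conditions are equivalent when $Y$ is a Banach space complemented in its bidual, in particular when $Y$ is reflexive.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) follow by restriction.

\medskip
(ii)$\Rightarrow$(iii). If two subspaces $E,F$ are supported on disjoint sets, then
\begin{equation}\label{sum}
d(E+F)\le c\,\big(1+d(E)+d(F)\big),\qquad c=\Delta^2(1+2Q).
\end{equation}
Indeed, linear maps $L$ on $E$ and $L'$ on $F$ define a linear map on $E\oplus F$. For $x\in E$ and $y\in F$ we have $\|x\|,\|y\|\le\|x+y\|$ and
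\[
\Omega(x+y)-Lx-L'y=\big(\Omega(x+y)-\Omega x-\Omega y\big)+(\Omega x-Lx)+(\Omega y-L'y).
\]

Call a set $A$ \emph{bad} if $d$ is unbounded on the spans of finite disjoint families supported in $A$. Since $[u_i]\subset[1_Bu_i]+[1_{\Sigma\setminus B}u_i]$ for every set $B$, inequality \eqref{sum} shows that every partition of a bad set into two pieces, hence into finitely many pieces, has a bad piece.

\medskip
\textbf{Claim.} \emph{If $A$ is bad and $n\ge1$, there are a bad set $A'\subset A$ and a finite disjoint family supported in $A\setminus A'$ whose span $E$ has $d(E)>n$.}

\medskip
Take disjoint $u_1,\dots,u_m$ supported in $A$ with $d([u_1,\dots,u_m])>c(1+n)$. Partition $A$ into sets $B_1,\dots,B_m$ with $u_i$ supported in $B_i$. Some $B_j$ is bad. Put $A'=B_j$ and $E=[u_i:i\ne j]$. As $d([u_j])=0$, inequality \eqref{sum} gives $c(1+n)<c(1+d(E))$, which proves the Claim.

\medskip
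If (iii) fails, then $A_0=\Sigma$ is bad. The Claim yields bad sets $A_0\supset A_1\supset\cdots$ and, for each $n$, a finite disjoint family supported in $A_{n-1}\setminus A_n$ whose span has $d>n$. Together these families form a disjoint sequence on whose span $\Omega$ is not even locally trivial. So (ii) fails.

\medskip
(iii)$\Rightarrow$(iv). Suppose $d<C$ on the spans of finite disjoint families. Let $F\subset X$ have basis $f_1,\dots,f_n$, put $e=\sum|f_i|$, and let $\delta>0$. The functions $f_i/e$, taken to be $0$ where $e=0$, are bounded. Approximating them uniformly by simple functions, we find a finite partition $(B_j)$ of $\Sigma$ and decompositions
\[
f_i=g_i+h_i,\qquad g_i\in E=[e1_{B_j}],\qquad |h_i|\le\delta e .
\]
Choose a linear $L:E\to Y$ with $\|\Omega g-Lg\|\le C\|g\|$ on $E$. For $x=\sum a_if_i$ write $g=\sum a_ig_i$ and $h=\sum a_ih_i$, and define a linear map on $F$ by
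\[
L'x=Lg+\sum a_i\Omega h_i .
\]
Then
\[
\Omega x-L'x=\big(\Omega(g+h)-\Omega g-\Omega h\big)+(\Omega g-Lg)+\Big(\Omega h-\sum a_i\Omega h_i\Big).
\]
We have $\|h\|\le\delta\|e\|\sum|a_i|$, and by \eqref{nterms} the last bracket has quasi-norm at most $c_n\delta\|e\|\sum|a_i|$. All quasi-norms on $F$ are equivalent, so we may fix $\delta$ small enough that both bounds are at most $\|x\|$ for every $x\in F$. Then $\|g\|\le2\Delta\|x\|$, and therefore
\[
d(F)\le\Delta^2\big(Q(2\Delta+1)+2\Delta C+1\big),
\]
a bound independent of $F$.

\medskip
(iv)$\Rightarrow$(i), given a bounded projection $P:Y^{**}\to Y$. For every finite-dimensional $F$ choose a linear $L_F$ with $\|\Omega x-L_Fx\|\le C\|x\|$ on $F$. Let $\U$ be an ultrafilter on the set of these subspaces which contains each tail $\{F:F\supset F_0\}$. For fixed $x$, the vectors $L_Fx$ with $F\ni x$ lie in the ball of centre $\Omega x$ and radius $C\|x\|$. Hence they have a weak$^*$ limit $\Lambda x$ along $\U$, in the corresponding ball of $Y^{**}$. The map $\Lambda$ is linear, and $\|\Omega x-P\Lambda x\|\le C\|P\|\|x\|$.
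\end{proof}

The last implication is known \cite{cc}; we included the usual compactness argument for completeness. Approximation by simple functions is also the starting point of (iii)$\Rightarrow$(iv) in \cite{main}. The gliding hump is modelled on the classical proof that an unbounded finitely additive measure is unbounded on a disjoint sequence of sets (cf.\ \cite[Chapter I]{du}). What makes it work here is that \eqref{sum} lets us discard a vector.

The proof also gives the following, which is the K\"othe space part of \cite[Corollary 3.4]{main}.

\begin{corollary}
A quasi-linear map on a K\"othe space which is not locally trivial already fails to be locally trivial on the span of a disjoint sequence. In $L_p(\mu)$, $0<p<\infty$, this sequence generates a copy of $\ell_p$, and in $L_\infty(\mu)$ a copy of $c_0$.
\end{corollary}

\section{Singularity}\label{sec:sing}

A K\"othe space has a \emph{lower $q$-estimate}, $0<q<\infty$, if there is $M$ such that $(\sum\|x_i\|^q)^{1/q}\le M\|\sum x_i\|$ for all finite disjoint families. A superreflexive space has some finite cotype $q$, and on disjoint vectors the cotype inequality is a lower $q$-estimate. So the next theorem contains \cite[Proposition 2.3]{main}, with the non-atomicity assumption made in the abstract of that paper. Some such assumption is necessary, because the Kalton--Peck centralizer on $\ell_2$ is singular \cite{kp}.

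\begin{theorem}\label{sing}
Let $X$ be a complete K\"othe space with a lower $q$-estimate, over a measure which is not purely atomic. For every centralizer $\Omega$ on $X$ there are a subspace $R\subset X$ isomorphic to $\ell_2$ and a constant $C$ such that $\Omega f\in X$ and $\|\Omega f\|\le C\|f\|$ for all $f\in R$. In particular, $\Omega$ is not singular.
\end{theorem}

As in \cite{suarez,cabello,main}, the subspace is spanned by Rademacher functions. For these we use two classical inequalities (see \cite{kahane}). Let $(r_n)$ be independent symmetric signs under a probability $\mathbb P$, and let $f=\sum a_nr_n$ with $\sum|a_n|^2=1$. Then
\begin{equation}\label{rad}
\mathbb P(|f|>t)\le4e^{-t^2/4}\quad(t\ge0),\qquad \mathbb P(|f|>1/2)\ge3/16 .
\end{equation}
The first is the subgaussian tail bound, applied to real and imaginary parts. The second is the Paley--Zygmund inequality, with $\mathbb E|f|^4\le3$.

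Two further ingredients are borrowed. Step 1 below adapts the row and column argument familiar from three-space problems (cf.\ \cite{elp}). Step 2 is the exhaustion argument of Nikishin's factorization theorem \cite{nikishin}.

\begin{proof}
On $D=\{x\in X:\Omega x\in X\}$ put $N(x)=\|x\|+\|\Omega x\|$. There is $\Gamma\ge1$ such that, for $a\in L_\infty$ and disjoint $x,y\in D$, both $ax$ and $x+y$ lie in $D$ and
\begin{equation}\label{N}
N(ax)\le\Gamma\|a\|_\infty N(x),\qquad N(x+y)\le\Gamma\big(N(x)+N(y)\big).
\end{equation}
The first inequality is immediate from \eqref{cent}. For the second, apply \eqref{cent} to $x+y$ with $a=1_A$ and with $a=1_{\Sigma\setminus A}$, where $A$ is the support of $x$, and add.

Take an atomless set $T_0$ of finite positive measure, and a subset $T$ of positive measure on which $\Omega1_{T_0}$ is bounded. By \eqref{cent}, $1_T\in D$. Hence $1_A\in D$ and $N(1_A)\le\Gamma N(1_T)$ for all $A\subset T$. Below, the constants implicit in $\lesssim$ depend only on $X$, $\Omega$ and $T$.

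\medskip
\textbf{Step 1.} \emph{There is $K>0$ such that $\sum_kN(1_{A_k})^{4q}\le K$ for all disjoint subsets $A_k$ of $T$.}

Consider $n^2$ disjoint subsets $A_{ij}$ of $T$, $1\le i,j\le n$. By the lower estimate, the union $B=\bigcup_jA_{ij}$ of some row $i$ has $\|1_B\|\lesssim n^{-1/q}$. Since $\|\Omega1_B\|\lesssim1$, the lower estimate also gives a set $A=A_{ij}$ in that row with $\|1_A\Omega1_B\|\lesssim n^{-1/q}$. By \eqref{cent},
\[
N(1_A)\lesssim\|1_B\|+\|1_A\Omega1_B\|\lesssim n^{-1/q}.
\]
Taking $n=\lfloor\sqrt k\rfloor$, we see that in any finite disjoint family the $k$-th largest value of $N(1_A)$ is $\lesssim k^{-1/(2q)}$. Raise to the power $4q$ and sum.

\medskip
\textbf{Step 2.} \emph{There is $S\subset T$ of positive measure such that $N(1_A)\lesssim\mu(A)^{1/(4q)}$ for all $A\subset S$.}

Let $\lambda=2K/\mu(T)$. Take a maximal disjoint family of subsets $A\subset T$ of positive measure with $N(1_A)^{4q}>\lambda\mu(A)$. It is countable, and by Step 1 its union has measure at most $K/\lambda=\mu(T)/2$. Let $S$ be the rest of $T$. By maximality, $N(1_A)^{4q}\le\lambda\mu(A)$ for every $A\subset S$.

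\medskip
\textbf{Step 3.} Since $S$ is atomless, it carries a sequence $(r_n)$ of independent symmetric signs for $\mathbb P=\mu/\mu(S)$. Extend them by zero outside $S$. Let $f=\sum a_nr_n$ with $\sum|a_n|^2=1$, and put
\[
A_k=\{k-1<|f|\le k\}\subset S,\qquad E_m=\{|f|\le m\}.
\]
By \eqref{N}, Step 2 and \eqref{rad},
\begin{equation}\label{trunc}
N(1_{E_m}f)\le\sum_{k=1}^m\Gamma^kN(1_{A_k}f)\lesssim\sum_{k=1}^\infty\Gamma^k\,k\,e^{-(k-1)^2/(16q)}\lesssim1 .
\end{equation}

To remove the truncation, observe that if $g\in L_0$ and $\sup_m\|1_{E_m}g\|\le b$, then $g\in X$ and $\|g\|\le\Delta b$. Indeed, $(1_{E_m}g)$ is a Cauchy sequence. Otherwise $g$ would have infinitely many disjoint pieces of quasi-norm at least some $\varepsilon>0$ whose finite sums have quasi-norm at most $b$, against the lower estimate. The limit agrees with $g$ on each $E_m$, so it is $g$.

Taking $g=f$ gives $f\in X$ and $\|f\|\lesssim1$. Now \eqref{cent} and \eqref{trunc} yield
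\[
\|1_{E_m}\Omega f\|\lesssim\|\Omega(1_{E_m}f)\|+\|f\|\lesssim1,
\]
so taking $g=\Omega f$ gives $\Omega f\in X$ and $\|\Omega f\|\lesssim1$.

Finally, $\|f\|$ is bounded away from zero, uniformly over the unit vectors $(a_n)$. If not, choose such functions $f_k$ with $\|f_k\|\le(4\Delta)^{-k}$. Then $u=\sum2^k|f_k|$ converges in $X$ and $|f_k|\le2^{-k}u$. Thus $f_k\to0$ almost everywhere, contrary to the second inequality in \eqref{rad}.

By homogeneity, $R=\{\sum a_nr_n:(a_n)\in\ell_2\}$ is a subspace of $X$ isomorphic to $\ell_2$, and $\Omega$ is bounded on it.
\end{proof}

\end{document}
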